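\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Finiteness of real intersection homology]{Arc-analytic triviality of semi-algebraic families and the finiteness of real intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
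\maketitle

\section{Introduction}

This paper concerns the intersection homology groups that McCrory and Parusi\'nski \cite{MP2} attached to a real algebraic variety $X$, in response to a problem of Goresky and MacPherson \cite{GM}. They are the homology groups of a complex of \emph{allowable} semi-algebraic chains with coefficients in $\Z/2$. As in the complex case, an allowable chain $C$ must meet each singular stratum in a set of small dimension. There is a second condition of the same kind on the \emph{pseudoboundary} $\Sigma C$, the set along which analytic arcs can leave $C$. This condition is not topological, and a triangulation of $X$ gives no evident finite model for the complex. In \cite{MP2} the authors record the following question of A.~Weber: are these groups finitely generated?

We show that the answer is yes. For every real algebraic variety $X$ and every $k$, the groups with compact supports and with closed supports satisfy
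\[
\dim \IH^c_k(X)<\infty,\qquad \dim \IH^{cl}_k(X)<\infty
\]
(Theorem \ref{main}). The proof works for any finite semi-algebraic partition of $X$ and for general perversities. We also show that the allowable chains form a complex of sheaves with constructible cohomology, and that both groups are hypercohomology groups of this complex (Theorem \ref{sheaf}).

The difficulty is to cone off a cycle near a singular point. The cone has to be semi-algebraic, and it must not acquire a new pseudoboundary along the singular strata. For this we need a conic structure which respects analytic arcs away from the vertex. We obtain it from a form of Hardt's triviality theorem which may be of independent interest. For any semi-algebraic family of sets $X_t\subset\R^n$, the parameter space has a finite partition into Nash manifolds $T$ with semi-algebraic trivializations
\[
T\times(\R^n,X_{t_0})\ \simeq\ \bigl(T\times\R^n,\ X|_T\bigr)
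\]
which are defined over the whole of $T$ and are arc-analytic in both directions (Theorem \ref{hardt}). The trivialization is explicit. It rests on the fact that, for a real polynomial $F$ of degree $N$, the function
\[
H_F=\frac{F'}{F}+\frac{F''}{F'}+\cdots+\frac{F^{(N)}}{F^{(N-1)}}
\]
has negative derivative between its real poles, whether or not the roots of $F$ are real. As $F$ varies, we move each point of the line so that the value of $H_F$ stays constant.

Finite generation was proved in \cite{MP2} in three cases: for nonsingular varieties, for varieties with isolated singularities, and, with compact supports, for varieties that have a small resolution. The intersection pairing on these groups can be degenerate \cite{MP3}. A different approach to the problem of Goresky and MacPherson, by means of a constructible complex, is due to Hone \cite{Ho}; we do not compare the two theories. The closest predecessor of Theorem \ref{hardt} is the theorem of Parusi\'nski and P\u aunescu \cite{PP}, which gives arc-wise analytic trivializations in a neighborhood of each point of $T$, over $\R$ and over $\C$. Their interpolation formula requires the roots of a polynomial to move little compared with their mutual distances. A local statement is not enough for us, since a cone assembled from infinitely many local trivializations need not be semi-algebraic at its vertex. We follow \cite{PP} in the notion of arc-wise analyticity, in the use of Puiseux's theorem with parameters, and in the induction on discriminants, which goes back to Zariski and Varchenko \cite{Va}. Adjoining all the derivatives of a polynomial is familiar from Thom's lemma. The new ingredient is the use of $H_F$ in place of interpolation.

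\section{The complex of allowable chains}

For semi-algebraic sets and Nash manifolds we refer to \cite{BCR}, and for arc-symmetric sets and arc-analytic maps to \cite{Ku}. We put $\dim\emptyset=-\infty$. An \emph{arc} is a real analytic germ $\gamma:(\R,0)\to\R^n$. Its \emph{halves} are its restrictions to $s<0$ and to $s>0$. If $A$ is semi-algebraic, each half is either contained in $A$ or disjoint from $A$. If $A$ is algebraic and $\gamma$ is not contained in $A$, both halves are disjoint from $A$. A map $f:A\to\R^N$ will be called \emph{arc-analytic} if it is continuous and semi-algebraic, and $f\circ\gamma$ is analytic for every arc $\gamma$ contained in $A$.

Let $X\subset\R^n$ be a locally closed semi-algebraic set. We recall the semi-algebraic chains with coefficients in $\Z/2$; see the appendix of \cite{MP1}. A \emph{$k$-chain} is a closed semi-algebraic subset of $X$ which is empty or of pure dimension $k$. The sum of two chains is the chain which agrees with their symmetric difference outside a set of dimension $<k$. The boundary $\partial$ is computed from a triangulation. If $f:X\to Y$ is a proper continuous semi-algebraic map, then $f_*C$ is the $k$-chain which agrees, outside a set of dimension $<k$, with the set of points having a finite odd number of preimages in $C$. We have $\partial f_*=f_*\partial$.

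\subsection{The pseudoboundary}

The pseudoboundary was introduced and studied in \cite{MP2}. We state the definition in terms of arcs, and we prove the properties that we need in the form in which they will be used.

\begin{definition}\label{pseudo}
A $k$-chain $C$ is \emph{symmetric} at $x\in X$ if there are a neighborhood $U$ of $x$ in $\R^n$ and an algebraic set $W$ of dimension $<k$ with the following property: every arc in $U$ which is not contained in $W$, and has one half in $C$, has both halves in $C$. The \emph{pseudoboundary} $\Sigma C$ is the set of points of $X$ at which $C$ is not symmetric.
\end{definition}

Thus $\Sigma C$ is a closed subset of $C$, and its formation is local. Let $Z$ be the Zariski closure of $C$ and let $\pi:\wt Z\to Z$ be a resolution of singularities. Let $W_C\subset Z$ be an algebraic set of dimension $<k$ outside which $\pi$ is an isomorphism. Let $\wt C$ be the closure of $\pi^{-1}(C-W_C)$, and let $\fr\wt C$ be its frontier in the $k$-manifold $\wt Z$.

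\begin{lemma}\label{resolution}
We have $\Sigma C=X\cap\pi(\fr\wt C)$. In particular $\Sigma C$ is semi-algebraic of dimension $<k$. At every point of $X-\Sigma C$ one can take $W=W_C$ in Definition \ref{pseudo}.
\end{lemma}

\begin{proof}
Let $x\in X-\pi(\fr\wt C)$. Since $\pi$ is proper, $x$ has an open neighborhood $U$ which misses $\pi(\fr\wt C)$ and in which $C\cap U$ is closed. An arc in $U$ with one half in $C-W_C$ lies in $Z$. Its lift to $\wt Z$ is meromorphic and bounded, hence analytic. The lift has one half in $\wt C$ and misses $\fr\wt C$, so it lies in $\wt C$. Therefore the arc lies in $C$.

Conversely, let $x=\pi(p)$ with $p\in\fr\wt C$, and let $U$ and $W$ be given. The set $\wt C$ is the closure of its interior. Hence its frontier separates every small neighborhood of $p$, and has dimension $k-1$ there. At a general point near $p$ the frontier is a smooth hypersurface with $\wt C$ on exactly one side. Choose a transversal arc through this point which is not contained in the nowhere dense algebraic set $\pi^{-1}(W\cup W_C)$. Its image has exactly one half in $C$. Thus $x\in\Sigma C$.
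\end{proof}

\begin{lemma}\label{sigma}
Let $C$ and $C'$ be $k$-chains in $X$.
\begin{enumerate}
\item $\Sigma(C+C')\subset\Sigma C\cup\Sigma C'$.
\item $\Sigma(C\times[0,1])\subset(\Sigma C\times[0,1])\cup(C\times\{0,1\})$.
\item If $f:X\to Y$ is a proper arc-analytic map of locally closed semi-algebraic sets, then $\Sigma(f_*C)\subset f(\Sigma C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take for $W$ the union of $W_C$, $W_{C'}$ and the Zariski closure of the set where $C+C'$ differs from the symmetric difference. For (2), take $W=W_C\times\R$.

We prove (3) by the usual pairing of the half-branches of a real analytic curve. Let $Y\subset\R^N$, and let $\Gamma\subset\C^n\times\C^N$ be the complex Zariski closure of the graph of $f|_C$. Let $E\subset\C^N$ be the Zariski closure of the set of points over which $\Gamma$ has an infinite fiber. Then $\dim_\C E<k$. Choose an algebraic set $W\subset\R^N$ of dimension $<k$ which contains $E\cap\R^N$ and $f(C\cap W_C)$, and outside which $f_*C$ is exactly the set of points with an odd number of preimages in $C$.

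Let $y\in Y-f(\Sigma C)$. Choose an open neighborhood $U$ of $y$ which misses $f(\Sigma C)$ and in which $Y\cap U$ is closed. Let $\gamma$ be an arc in $U$, not contained in $W$, with one half in $f_*C$. Then $\gamma(0)\in Y$. For small $s$ consider
\[
B=\{(s,x)\mid s\ne0,\ x\in C,\ f(x)=\gamma(s)\}.
\]
As $s\to0$, the points of $B$ approach the compact set $\{0\}\times (C\cap f^{-1}(\gamma(0)))$. At a point $(0,x_0)$ of this set, consider the complex germ $\{(s,x)\mid(x,\gamma(s))\in\Gamma\}$. Its components not contained in $\{s=0\}$ are curves, since $\gamma$ is not contained in $E$. So $B$ is a finite union of real half-branches of such curves.

Each half-branch has a unique opposite one, with which it forms an injective arc $v\mapsto(s(v),x(v))$. Suppose that one half of this arc is in $B$. Then $x(v)$ has one half in $C-W_C$ and $x(0)\notin\Sigma C$, so the arc $x(v)$ lies in $C$. The analytic germs $f(x(v))$ and $\gamma(s(v))$ agree on one half, and hence on both. So the opposite half-branch is in $B$ too.

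It follows that $B$ has an even number of half-branches. Each of them projects bijectively to one side of $0$ in the $s$-line. Hence the number of preimages of $\gamma(s)$ in $C$ has the same parity for $s<0$ and for $s>0$, and both halves of $\gamma$ are in $f_*C$.
\end{proof}

By (3), a homeomorphism which is arc-analytic in both directions preserves pseudoboundaries. We call such a map an \emph{arc-analytic isomorphism}.

\begin{definition}\label{allowable}
A \emph{weighted set} is a locally closed semi-algebraic set $X$ together with a finite partition $\cS$ into semi-algebraic sets, called \emph{strata}, and integers $a(S)$, $b(S)$ for $S\in\cS$ such that
\begin{equation}\label{weights}
b(S)\le a(S)+1.
\end{equation}
\begin{enumerate}
\item A $k$-chain $C$ is \emph{admissible} if, for every $S\in\cS$,
\[
\dim(C\cap S)\le k-a(S),\qquad \dim(\Sigma C\cap S)\le k-b(S).
\]
\item A chain $C$ is \emph{allowable} if $C$ and $\partial C$ are admissible.
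\item By Lemma \ref{sigma} (1) the allowable chains form a complex $I^{cl}_*(X)$. For an open set $U\subset X$, the compact ones contained in $U$ form a subcomplex $I^c_*(U)$. The homology groups are denoted by $\IH^{cl}_*(X)$ and $\IH^c_*(U)$.
\end{enumerate}
\end{definition}

No regularity is required of the partition. The conditions are local, so the definition also applies, chart by chart, to a (separated) real algebraic variety.

\begin{remark}\label{MPcase}
Real intersection homology is the case where $\cS$ is a good algebraic stratification of a variety (see \cite{MP2}, \cite{MPP}) and the conditions along a stratum of codimension $i>0$ are
\[
\dim(C\cap S)\le k-i+p(i),\qquad \dim(\Sigma C\cap S)\le (k-1)-i+q(i),
\]
with $p(i)=\lfloor (i-1)/2\rfloor$ and $q(i)=\lfloor i/2\rfloor$. On the strata of codimension $0$ we take $a=b=0$, which imposes no condition. The inequality (\ref{weights}) says that $p\le q$. Our results hold for every pair of perversities with this property.
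\end{remark}

The freedom in the choice of weights lets us reduce both kinds of supports to the compact case.

\begin{lemma}\label{compactification}
Let $X$ be a real algebraic variety with a partition and weights as above. Its one-point compactification $X^+=X\cup\{\infty\}$ can be realized as a compact semi-algebraic set without changing the chains of $X$ or their pseudoboundaries. Make $\{\infty\}$ a new stratum.
\begin{enumerate}
\item If $a(\infty)=b(\infty)=\dim X+1$, then $I^c_*(X)=I^c_*(X^+)$.
\item If $a(\infty)=b(\infty)=0$, then $I^{cl}_*(X)=I^c_*(X^+)/\langle\infty\rangle$, where $\langle\infty\rangle$ is spanned by the $0$-chain $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $X$ by finitely many Zariski open sets $U_\alpha$ with isomorphisms $x_\alpha$ onto algebraic subsets of affine spaces. Define
\[
\iota_\alpha=\frac{(1,x_\alpha)}{1+|x_\alpha|^2}\ \text{ on }U_\alpha,\qquad \iota_\alpha=0\ \text{ on }X^+-U_\alpha.
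\]
The sets $\{|x_\alpha|\le R\}$ are compact, so $\iota_\alpha$ is continuous. Thus $\iota=(\iota_\alpha)_\alpha$ is a homeomorphism of $X^+$ onto a compact semi-algebraic set. Along an arc in $X$ each $\iota_\alpha$ is either zero, or continuous and meromorphic, so it is analytic. On $\iota(U_\alpha)$ the inverse of $\iota$ is regular. Hence $\iota$ is an arc-analytic isomorphism on each chart. In case (1) the admissible chains avoid $\infty$. In case (2) no condition is imposed at $\infty$, and we identify a chain of $X$ with its closure.
\end{proof}

\subsection{Cutting and homotopy}

Let $X$ be a weighted set.

\begin{lemma}\label{cut}
Let $C$ be an allowable $k$-chain and let $f$ be a polynomial. For all but finitely many $r\in\R$, the sets $C^{\le r}=C\cap\{f\le r\}$ and $C^{\ge r}=C\cap\{f\ge r\}$ are allowable chains with sum $C$.
\end{lemma}

\begin{proof}
By Hardt's theorem (\cite{Ha}; \cite{BCR}, Theorem 9.3.2), for all but finitely many $r$ the function $f$ is semi-algebraically trivial near $r$, compatibly with the strata and with the sets $C'$, $\Sigma C'$ and $W_{C'}$ for $C'=C,\partial C$. Intersecting any of these sets, or any intersection of them, with $\{f=r\}$ then lowers its dimension. Moreover $C^r=C\cap\{f=r\}$ is a $(k-1)$-chain, and
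\[
\partial(C^{\le r})=(\partial C)^{\le r}+C^r.
\]
We have $\Sigma(C^{\le r})\subset\Sigma C\cup C^r$, and
\[
\dim(C^r\cap S)\le k-1-a(S)\le k-b(S)
\]
by (\ref{weights}). So $C^{\le r}$ is admissible, and in the same way so is $(\partial C)^{\le r}$. An arc with one half in $\{f=r\}$ is contained in $\{f=r\}$. Taking $W=W_C\cap\{f=r\}$, we obtain $\Sigma(C^r)\subset\Sigma C\cap\{f=r\}$, so $C^r$ is admissible. Therefore $C^{\le r}$ is allowable, and so is $C^{\ge r}=C+C^{\le r}$.
\end{proof}

\begin{corollary}\label{MV}
For open sets $U,V\subset X$ there is a natural exact sequence
\[
\cdots\to \IH^c_k(U)\oplus \IH^c_k(V)\to \IH^c_k(U\cup V)\to \IH^c_{k-1}(U\cap V)\to\cdots.
\]
\end{corollary}

\begin{proof}
It suffices to show that $I^c_k(U\cup V)=I^c_k(U)+I^c_k(V)$. For $C\in I^c_k(U\cup V)$ the compact sets $C-V$ and $C-U$ are disjoint. By the Weierstrass approximation theorem there is a polynomial $f$ with $f<0$ on the first and $f>1$ on the second. Apply Lemma \ref{cut} with $0<r<1$.
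\end{proof}

\begin{lemma}\label{homotopy}
Let $U\subset X$ be open and semi-algebraic, and let $h:U\times[0,1]\to U$ be an arc-analytic map which sends $(S\cap U)\times[0,1]$ into $S$ for every stratum $S$. Then $h_{0*}$ and $h_{1*}$ are endomorphisms of $I^c_*(U)$, and $P(C)=h_*(C\times[0,1])$ is a chain homotopy between them.
\end{lemma}

\begin{proof}
Let $C$ be a compact admissible $k$-chain in $U$. By Lemma \ref{sigma},
\begin{equation}\label{prism}
\begin{aligned}
P(C)\cap S&\subset h\bigl((C\cap S)\times[0,1]\bigr),\\
\Sigma P(C)\cap S&\subset h\bigl((\Sigma C\cap S)\times[0,1]\bigr)\cup h\bigl((C\cap S)\times\{0,1\}\bigr).
\end{aligned}
\end{equation}
Since $k-a(S)\le k+1-b(S)$, the chain $P(C)$ is admissible. So are $h_{0*}C$ and $h_{1*}C$, by Lemma \ref{sigma} (3). The assertion follows from the identity $\partial P+P\partial=h_{0*}+h_{1*}$.
\end{proof}

\section{The arc-analytic trivialization}

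This section is independent of the preceding one, apart from the terminology on arcs.

\begin{definition}\label{transport}
Let $T\subset\R^m$ be a connected Nash submanifold. A \emph{transport} over $T$ is a semi-algebraic map
\[
\Phi:T\times T\times\R^n\to\R^n,\qquad(t,t',x)\mapsto\Phi_{t,t'}(x),
\]
with the following properties.
\begin{enumerate}
\item $\Phi_{t,t}=\mathrm{id}$ and $\Phi_{t',t''}\circ\Phi_{t,t'}=\Phi_{t,t''}$.
\item For every arc $(t(s),x(s))$ in $T\times\R^n$, the map $(t',s)\mapsto\Phi_{t(s),t'}(x(s))$ is analytic in a neighborhood of $T\times\{0\}$.
\end{enumerate}
\end{definition}

By (2), a transport is analytic along every arc. It is therefore continuous: a discontinuity of a semi-algebraic map on a Nash manifold is seen along an arc, by the Nash curve selection lemma (\cite{BCR}, Proposition 8.1.13). Thus, for any $t_0\in T$, the map $(t,x)\mapsto(t,\Phi_{t_0,t}(x))$ is an arc-analytic isomorphism of $T\times\R^n$, with inverse $(t,x)\mapsto(t,\Phi_{t,t_0}(x))$.

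\begin{theorem}\label{hardt}
Let $X_1,\dots,X_l$ be semi-algebraic subsets of $\R^m\times\R^n$. There is a finite partition of $\R^m$ into connected Nash submanifolds $T$, and a transport $\Phi$ over each $T$, such that
\[
\Phi_{t,t'}\bigl((X_j)_t\bigr)=(X_j)_{t'}\qquad(t,t'\in T,\ 1\le j\le l).
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{The case of one variable}

For a real polynomial $F(z)$ of degree $N\ge1$ we set
\[
Q_F=F\,F'\cdots F^{(N-1)},\qquad H_F=Q_F'/Q_F.
\]
Let $\xi_1<\dots<\xi_r$ be the distinct real roots of $Q_F$, and write $r=r(F)$. Since $F^{(N-1)}$ is linear, $r\ge1$.

\begin{lemma}\label{monotone}
We have $H_F'<0$ on $\R-\{\xi_1,\dots,\xi_r\}$. The function $H_F$ maps $(-\infty,\xi_1)$ onto $(-\infty,0)$, each $(\xi_j,\xi_{j+1})$ onto $\R$, and $(\xi_r,\infty)$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $u_k=F^{(k+1)}/F^{(k)}$ for $0\le k\le N$. Where $Q_F\ne0$ we have $u_0\ne0$, $u_N=0$ and $u_k'=u_ku_{k+1}-u_k^2$ for $k<N$. Since $H_F=u_0+\dots+u_{N-1}$, we obtain
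\[
-2H_F'=u_0^2+\sum_{k=0}^{N-1}(u_k-u_{k+1})^2>0.
\]
The second assertion holds because $H_F$ has a simple pole with positive residue at each $\xi_j$ and vanishes at infinity.
\end{proof}

\begin{definition}\label{psi}
Suppose that $r(F)=r(G)$. We denote by $\psi_{F,G}$ the unique increasing homeomorphism of $\R$ which sends the $j$-th real root of $Q_F$ to the $j$-th real root of $Q_G$ for each $j$, and satisfies $H_G\circ\psi_{F,G}=H_F$ elsewhere.
\end{definition}

This map exists by Lemma \ref{monotone}. The value $\psi_{F,G}(z)$ is a semi-algebraic function of $z$ and of the coefficients of $F$ and $G$. By uniqueness,
\begin{equation}\label{cocycle}
\psi_{F,F}=\mathrm{id},\qquad\psi_{G,K}\circ\psi_{F,G}=\psi_{F,K}.
\end{equation}

\subsection{Analyticity along an arc}

Let $F$ be monic, and let $b_1,\dots,b_M$ be the complex roots of $Q_F$, listed with multiplicity. We set
\[
\Delta_F(Y)=\prod_{i\ne j}(Y-b_i+b_j).
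\]
The coefficients of $\Delta_F$ are real polynomials in those of $F$. A function of $(t,s)$ which is analytic near $T\times\{0\}$ is called \emph{equimultiple} if it is zero, or is of the form $s^\nu u(t,s)$ with $u$ analytic and nowhere zero on $T\times\{0\}$.

\begin{proposition}\label{arc}
Let $\mathbb D\subset\C^d$ be a polydisc centered at $0$ and let $D=\mathbb D\cap\R^d$. Let $F_{t,s}(z)$ be a monic polynomial of degree $N\ge1$ whose coefficients are holomorphic on $\mathbb D\times\{|s|<\eta\}$ and real for real $(t,s)$. Suppose that the lowest coefficient of $\Delta_F$ which is not identically zero is a power of $s$ times a nowhere vanishing holomorphic function.
\begin{enumerate}
\item For each real $s$ with $|s|<\eta$, the number $r(F_{t,s})$ is independent of $t\in D$.
\item For every arc $(t(s),z(s))$ in $D\times\R$, the function
\[
w(t',s)=\psi_{F_{t(s),s},\,F_{t',s}}(z(s))
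\]
is analytic near $D\times\{0\}$.
\item If $G_{t,s}(z)$ is a monic divisor of $F$ with coefficients of the same kind, then $G_{t',s}(w(t',s))$ is equimultiple.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Q=Q_F$ and $H=H_F$. We proceed in four steps.

\emph{Step 1. The roots.} This step is Puiseux's theorem with parameters. By the hypothesis, the number of pairs $(i,j)$ with $b_i=b_j$ is constant on $\{s\ne0\}$. Hence no multiple root splits there, and the roots are locally holomorphic. After a substitution $s=\sigma^e$ they become single valued. They are locally bounded, so they extend to holomorphic functions $b_i(t,\sigma)$ across $\sigma=0$. The product of the nonzero differences is a power of $\sigma$ times a unit. Therefore
\begin{equation}\label{differences}
b_i-b_j\ \text{ is zero, or is a power of $\sigma$ times a nowhere vanishing function.}
\end{equation}
Each of $F,F',\dots,F^{(N-1)}$ and $G$ is a constant times a product of factors $z-b_i$.

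Fix a real $s$, possibly $0$, and a root $\sigma$ of $\sigma^e=s$. By (\ref{differences}), distinct roots never meet as $t$ varies in $D$. Complex conjugation permutes them, and the permutation is independent of $t$ by continuity. So a root which is real for one $t$ is real for all $t$, and the order of the real roots is constant. This proves (1). It also shows that $\psi_{F_{t,s},F_{t',s}}$ sends a real root $b_i(t,\sigma)$ to $b_i(t',\sigma)$.

Now fix the arc and put $a_i(\sigma)=b_i(t(\sigma^e),\sigma)$. We write $\ord$ for the order in $s=\sigma^e$, with values in $\frac1e\Z\cup\{\infty\}$. By (\ref{differences}) we have $\ord(a_i-a_j)=\ord(b_i-b_j)$. In particular $a_i$ determines $b_i$. The substitutions $\sigma\mapsto\epsilon\sigma$ with $\epsilon^e=1$, and the conjugation of Taylor coefficients, permute the roots of each $F^{(k)}$ compatibly with $b_i\mapsto a_i$. We call these operations the \emph{symmetries}. A root fixed by all the symmetries is a real analytic function of $(t,s)$. Put
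\[
\mu=\max_i\ \ord(z(s)-a_i).
\]
If $\mu=\infty$, then $z(s)=a_i$ for some $i$. In this case $b_i$ is fixed by the symmetries and $w=b_i$. This gives (2), and (3) follows from (\ref{differences}). From now on $\mu<\infty$.

\emph{Step 2. An analytic center.} Call $b_i$ \emph{near} if $\ord(z(s)-a_i)=\mu$, and choose a near root $b_*$. Then $\ord(b_i-b_*)\ge\mu$ if $b_i$ is near, and $\ord(b_i-b_*)<\mu$ otherwise. For a near root let $\beta_i(t)$ be the value of $(b_i-b_*)/s^\mu$ at $\sigma=0$. Let $P$ be one of $Q$, $F^{(k)}$, $G$. Applying (\ref{differences}) to each linear factor of $P$, we can write
\begin{equation}\label{rescale}
P_{t,s}(b_*+s^\mu\omega)=s^{\nu_P}\wt P,\qquad
\wt P|_{\sigma=0}=c_P(t)\prod_i(\omega-\beta_i(t)).
\end{equation}
Here $\wt P$ is a polynomial in $\omega$ with coefficients holomorphic in $(t,\sigma)$, the function $c_P$ is nowhere zero, and the product is over the near roots of $P$, with multiplicity.

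Let $\kappa_k$ be the number of near roots of $F^{(k)}$. Differentiating (\ref{rescale}) with respect to $\omega$, we find that
\begin{equation}\label{strings}
\kappa_k\ge1\quad\Longrightarrow\quad\wt{F^{(k+1)}}=\partial_\omega\wt{F^{(k)}}\ \text{ and }\ \kappa_{k+1}=\kappa_k-1.
\end{equation}
Some $\kappa_k$ is positive, so some $F^{(k)}$ has exactly one near root. The symmetries fix $z(s)$, and hence they fix this root. We now take it as $b_*$. Then $b_*$ is real analytic in $(t,s)$, the number $\mu$ is an integer, and each $\wt P$ is a real analytic function $\wt P(t,s,\omega)$. Write
\[
z(s)=b_*(t(s),s)+s^\mu\zeta(s).
\]
The function $\zeta$ is analytic. By the maximality of $\mu$, the value $\zeta(0)$ differs from all the $\beta_i(t(0))$.

\emph{Step 3. The rescaled equation.} Put $\wt H=\partial_\omega\wt Q/\wt Q$, so that
\begin{equation}\label{Hrescale}
\wt H(t,s,\omega)=s^\mu H_{t,s}(b_*+s^\mu\omega).
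\end{equation}
By (\ref{strings}), the nonconstant polynomials among the $\wt{F^{(k)}}(t,0,\cdot)$ fall into strings $R,R',\dots,R^{(\deg R-1)}$. So $\wt H(t,0,\cdot)$ is a nonempty sum of functions of the form $H_R$. By Lemma \ref{monotone} it has negative derivative away from the real $\beta_i(t)$. It has poles with positive residues at these points and vanishes at infinity, so its ranges on the complementary intervals are those listed in that lemma.

By (\ref{differences}), two of the functions $\beta_i$ are either identical or nowhere equal. As in Step 1, the complementary intervals for different $t\in D$ therefore correspond to each other. Hence, for each $t'\in D$, the equation
\begin{equation}\label{equation}
\wt H(t',s,\omega)=\wt H(t(s),s,\zeta(s))
\end{equation}
has at $s=0$ a unique solution $\omega_0(t')$ in the interval corresponding to that of $\zeta(0)$. At this solution $\wt Q\ne0$ and $\partial_\omega\wt H<0$. By the implicit function theorem, $\omega_0$ extends to a solution $\omega(t',s)$ of (\ref{equation}) which is analytic near $D\times\{0\}$. By local uniqueness, $\omega(t(s),s)=\zeta(s)$.

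\emph{Step 4. Identification with $w$.} Put $\wt w=b_*(t',s)+s^\mu\omega(t',s)$. Let $D'$ be a connected open neighborhood of $t(0)$ with compact closure in $D$, and fix a small $s\ne0$. The function $t'\mapsto\wt w(t',s)$ on $D'$ is continuous, avoids the roots of $Q_{t',s}$, and equals $z(s)$ at $t'=t(s)$. So it stays in the interval corresponding to that of $z(s)$. By (\ref{Hrescale}) and (\ref{equation}), $H$ is constant along it. Therefore $\wt w(t',s)=w(t',s)$.

If $\mu=0$, the same argument applies at $s=0$. If $\mu>0$, then $z(0)=b_*(t(0),0)$ is a root of $Q$, and Step 1 gives $w(t',0)=b_*(t',0)=\wt w(t',0)$. This proves (2). Finally,
\[
G_{t',s}(w)=s^{\nu_G}\,\wt G(t',s,\omega(t',s)),
\]
and $\wt G(t',0,\omega_0(t'))\ne0$ by (\ref{rescale}). This proves (3).
\end{proof}

\subsection{The induction on the number of variables}

Let $T$ be a connected Nash manifold. The ring $A$ of Nash functions on $T$ is an integral domain. A transport $\Phi$ over a connected open semi-algebraic subset of $T$ is \emph{adapted} to $G\in A[x_1,\dots,x_n]$ if the function
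\[
(t',s)\mapsto G\bigl(t',\Phi_{t(s),t'}(x(s))\bigr)
\]
is equimultiple for every arc $(t(s),x(s))$. Taking constant arcs, we see that an adapted transport preserves the sign of $G$.

\begin{proposition}\label{generic}
Let $\cG$ be a finite subset of $A[x_1,\dots,x_n]$. There is a nonzero $\delta\in A$ such that, over each connected component $T'$ of $\{\delta\ne0\}$, there is a transport adapted to all the elements of $\cG$.
\end{proposition}

\begin{proof}
We may assume that $0\notin\cG$. If $n=0$, let $\delta$ be the product of the elements of $\cG$.

Let $n\ge1$ and write $x=(y,z)\in\R^{n-1}\times\R$. After a general real linear change of coordinates, the degree of each $G\in\cG$ in $z$ equals its total degree in $x$. Its leading coefficient in $z$ is then a nonzero element $c_G$ of $A$. Put
\[
c=\prod_{G\in\cG}c_G,\qquad F=z\prod_{G\in\cG}(G/c_G).
\]
The polynomial $F$ is monic of positive degree in $z$, with coefficients in $A[1/c][y]$. Let $\cG'\subset A[y]$ consist of the coefficients of $\Delta_F$, multiplied by a suitable power of $c$. Let $\delta'$ be given by the induction hypothesis for $\cG'$, and put $\delta=c\delta'$. Over a component $T'$ of $\{\delta\ne0\}$ we then have a transport $\Phi'$ of $\R^{n-1}$ adapted to $\cG'$.

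For an arc $(t(s),y(s))$ in $T'\times\R^{n-1}$, consider the family
\[
F_{t',s}(z)=F\bigl(t',\Phi'_{t(s),t'}(y(s)),z\bigr).
\]
Its coefficients are analytic near $T'\times\{0\}$, and those of $\Delta_{F_{t',s}}$ are equimultiple. So each point of $T'$ has a coordinate neighborhood $D$ on which Proposition \ref{arc} applies to this family. For constant arcs, part (1) of that proposition and the connectedness of $T'$ show that $r(F(t',\Phi'_{t,t'}(y),\cdot))$ is independent of $t'$. We can therefore define
\begin{equation}\label{formula}
\Phi_{t,t'}(y,z)=\bigl(y',\ \psi_{F(t,y,\cdot),\,F(t',y',\cdot)}(z)\bigr),\qquad y'=\Phi'_{t,t'}(y).
\end{equation}
This map is semi-algebraic, and it satisfies Definition \ref{transport} (1) by (\ref{cocycle}).

Let $(t(s),y(s),z(s))$ be an arc, and let $w(t',s)$ be the last coordinate of $\Phi_{t(s),t'}(y(s),z(s))$. Join $t(0)$ to any given point of $T'$ by a chain $D_0,\dots,D_p$ of neighborhoods as above, and choose $\tau_j\in D_{j-1}\cap D_j$. By Proposition \ref{arc}, $w$ is analytic near $D_0\times\{0\}$. If $w$ is analytic near $D_{j-1}\times\{0\}$, then $(\tau_j,w(\tau_j,s))$ is an arc, and (\ref{cocycle}) gives
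\[
w(t',s)=\psi_{F_{\tau_j,s},\,F_{t',s}}\bigl(w(\tau_j,s)\bigr).
\]
So $w$ is analytic near $D_j\times\{0\}$ as well. This proves that $\Phi$ is a transport. By Proposition \ref{arc} (3), applied to $G/c_G$, the pull-back of each $G\in\cG$ is equimultiple over every $D_j$. Since $T'$ is connected, it is equimultiple over $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardt}]
The sets $X_j$ are defined by sign conditions on a finite set $\cG$ of polynomials in $(t,x)$. For a connected Nash submanifold $T\subset\R^m$, Proposition \ref{generic} gives the required transports over the finitely many components of $T-\{\delta=0\}$. The set $\{\delta=0\}$ is a finite disjoint union of connected Nash submanifolds of smaller dimension (\cite{BCR}, Proposition 2.9.10). We start with $T=\R^m$ and conclude by induction on $\dim T$.
\end{proof}

\begin{corollary}[Conic structure]\label{conic}
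Let $X\subset\R^n$ be a locally closed semi-algebraic set with a finite semi-algebraic partition, and suppose that $0\in X$. For every sufficiently small $\varepsilon>0$, put $B=X\cap\{|y|<\varepsilon\}$. Then there is an arc-analytic map
\[
g:(B-\{0\})\times(0,\varepsilon)\to B-\{0\}
\]
such that $|g(y,r)|=r$, $g(y,|y|)=y$, and $g(y,r)$ lies in the same stratum as $y$. The link $L=X\cap\{|y|=\varepsilon/2\}$ is compact, and $\dim L<\dim X$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{hardt} with $m=1$ to the sets $\{(r,y)\mid y\in S,\ |y|=r\}$, where $S$ runs over the strata. One of the pieces $T$ contains an interval $(0,\varepsilon)$. Put $g(y,r)=\Phi_{|y|,r}(y)$. The link is compact for small $\varepsilon$ because $X$ is locally closed. It has smaller dimension because $g$ maps $L\times(0,\varepsilon)$ bijectively onto $B-\{0\}$.
\end{proof}

\section{The finiteness of real intersection homology}

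We first prove a version of the cone formula of ordinary intersection homology; compare \cite{Ki}. Let $X$ be a weighted set and let $x$ be a point of a stratum $S_0$. We take $x$ as the origin and use the notation of Corollary \ref{conic}. The link $L$ is a weighted set, in which $S\cap L$ has the same weights as $S$.

\begin{proposition}\label{cone}
\leavevmode
\begin{enumerate}
\item The inclusion induces an isomorphism $\IH^c_k(L)\simeq \IH^c_k(B-\{x\})$ for all $k$.
\item The map $\IH^c_k(L)\to \IH^c_k(B)$ is surjective for $k<a(S_0)$, and bijective for $k<a(S_0)-1$.
\item Suppose that $k\ge a(S_0)$. If $k>0$, then $\IH^c_k(B)=0$. If $k=0$, then $\IH^c_0(B)=\Z/2$, generated by $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Apply Lemma \ref{homotopy} to the deformation retraction
\[
(y,\lambda)\mapsto g\bigl(y,(1-\lambda)|y|+\lambda\varepsilon/2\bigr)
\]
of $B-\{x\}$ onto $L$.

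(2). An admissible chain of dimension $<a(S_0)$ misses $S_0$, and hence misses $x$. So the assertion follows from (1).

(3). Define $h:B\times[0,1]\to B$ by $h(y,\lambda)=g(y,\lambda|y|)$ if $\lambda|y|>0$, and by $h(y,\lambda)=x$ otherwise. This map is semi-algebraic. It is continuous because $|h(y,\lambda)|=\lambda|y|$. Let $C\in I^c_k(B)$ be a cycle, and let $P=h_*(C\times[0,1])$. Then $P$ is a compact semi-algebraic chain with $\partial P=C+h_{0*}C$. The last term is zero if $k>0$, and is a multiple of the admissible chain $x$ if $k=0$.

The restriction
\[
h:(C-\{x\})\times(0,1]\to B-\{x\}
\]
is proper and arc-analytic, and it preserves the strata. By Lemma \ref{sigma}, the inclusions (\ref{prism}) hold after the point $x$ is removed. Thus
\[
\dim(P\cap S-\{x\})\le k+1-a(S),\qquad\dim(\Sigma P\cap S-\{x\})\le k+1-b(S)
\]
for every $S$. For $S=S_0$ both right hand sides are nonnegative, by the assumption on $k$ and (\ref{weights}). So the inequalities remain true when $x$ is put back, and $P$ is allowable. Finally, the $0$-chain $x$ is not a boundary, since the boundary of a compact $1$-chain has an even number of points.
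\end{proof}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item If $X$ is a compact weighted set, then $\IH^c_k(X)$ is finite dimensional for every $k$.
\item Let $X$ be a real algebraic variety, with any finite semi-algebraic partition and any weights satisfying {\rm(\ref{weights})}. Then $\IH^c_k(X)$ and $\IH^{cl}_k(X)$ are finite dimensional for every $k$. In particular, the real intersection homology groups of $X$ are finitely generated, both with compact and with closed supports.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertion (2) follows from (1), Lemma \ref{compactification} and Remark \ref{MPcase}. We prove (1) by induction on $\dim X$, starting with the empty set. By Proposition \ref{cone} and the induction hypothesis for the links, every point of $X$ has arbitrarily small open neighborhoods $B$ with $\IH^c_*(B)$ finite dimensional. We pass from local to global by the argument of Wilder's finiteness theorem (compare \cite{Br}, II.17).

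\smallskip
\noindent\textbf{Claim.} \emph{If $U$ and $V$ are open subsets of $X$ with $\overline U\subset V$, then the map $\IH^c_k(U)\to \IH^c_k(V)$ has finite rank.}
\smallskip

We use induction on $k$, the case $k<0$ being trivial. Fix $V$. Call a compact set $K\subset V$ \emph{small} if it has an open neighborhood $O\subset V$ such that $\IH^c_k(O)\to \IH^c_k(V)$ has finite rank. Every point of $V$ has a small compact neighborhood. So it suffices to show that the union of two small sets $K_1,K_2$ is small, for then $\overline U$ is small.

Let $O_1,O_2$ be neighborhoods as in the definition, and choose open sets $O_i'$ with $K_i\subset O_i'\subset\overline{O_i'}\subset O_i$. By the induction hypothesis on $k$, the composite
\[
\IH^c_k(O_1'\cup O_2')\to \IH^c_{k-1}(O_1'\cap O_2')\to \IH^c_{k-1}(O_1\cap O_2)
\]
has finite rank, so its kernel $E$ has finite codimension. By Corollary \ref{MV}, the image of $E$ in $\IH^c_k(O_1\cup O_2)$ comes from $\IH^c_k(O_1)\oplus \IH^c_k(O_2)$. Hence the image of $E$ in $\IH^c_k(V)$ is finite dimensional, and so is the image of $\IH^c_k(O_1'\cup O_2')$. This proves the claim. Taking $U=V=X$ we obtain (1).
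\end{proof}

\subsection{The sheaf of allowable chains}

Let $X$ be as in Theorem \ref{main} (2). Let $\cI^{-k}$ be the sheaf associated to $U\mapsto I^{cl}_k(U)$, where $U$ runs over the open semi-algebraic subsets of $X$. With the differential $\partial$, these sheaves form a bounded complex $\cI^*$.

\begin{theorem}\label{sheaf}
\leavevmode
\begin{enumerate}
\item There are natural isomorphisms
\[
\IH^c_k(X)\simeq\mathbb H^{-k}_c(X,\cI^*),\qquad \IH^{cl}_k(X)\simeq\mathbb H^{-k}(X,\cI^*).
\]
\item The cohomology sheaves of $\cI^*$ have finite dimensional stalks, and are locally constant on the pieces of a finite semi-algebraic partition of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). A section of $\cI^{-k}$ over a compact set $K$ is represented by an allowable chain $C$ in a relatively compact open semi-algebraic neighborhood $V$ of $K$. Embed $X$ as in Lemma \ref{compactification}, and choose a polynomial $f$ with $f<0$ on $K$ and $f>1$ on the frontier of $V$. By Lemma \ref{cut}, for general $r\in(0,1)$ the chain $C^{\le r}$ is compact and allowable, and it represents the same section. So $\cI^{-k}$ is c-soft. As $X$ is locally compact and $\sigma$-compact, the two hypercohomology groups are computed by $\Gamma_c(X,\cI^*)$ and $\Gamma(X,\cI^*)$. The first of these complexes is $I^c_{-*}(X)$.

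For the second, give $\infty\in X^+$ the weights $a=b=0$. Let $B_j$ be a decreasing sequence of small balls around $\infty$ with radii tending to $0$, and let $K_j=X^+-B_j$. The restriction $I^{cl}_{-*}(X)\to\Gamma(K_j,\cI^*)$ is surjective by the preceding paragraph. Its kernel is $I^c_{-*}(B_j)/\langle\infty\rangle$, which is acyclic by Proposition \ref{cone} (3). So the complexes $\Gamma(K_j,\cI^*)$ form a tower of surjective quasi-isomorphisms, and the map from $I^{cl}_{-*}(X)$ to their inverse limit $\Gamma(X,\cI^*)$ is a quasi-isomorphism.

(2). By c-softness, the stalk of $\cI^*$ at $x$ is $I^c_{-*}(B)/I^c_{-*}(B-\{x\})$. Its cohomology is finite dimensional by Proposition \ref{cone} and Theorem \ref{main} (1).

We regard $X$ as a subset of $\R^n$. Every semi-algebraic subset of $X$ is a finite disjoint union of cells, each of which is the graph of a continuous semi-algebraic map over an open subset of a coordinate subspace. Let $A$ be such a cell, over an open subset of $\R^d$. By induction on $d$, it suffices to prove local constancy on $A$ outside a semi-algebraic subset of dimension $<d$.

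Apply Theorem \ref{hardt} to $A$ and to the strata, as subsets of $\R^d\times\R^{n-d}$. The part of $A$ lying over the pieces $T$ of dimension $<d$ has dimension $<d$. Over an open ball in one of the other pieces, we have an arc-analytic isomorphism of $X$ with a product, compatible with $A$ and the strata. Such an isomorphism preserves allowable chains, and an open ball is Nash diffeomorphic to $\R^d$. So we may replace $X$ by a weighted set $\R^d\times Y$, whose strata are of the form $\R^d\times S$, and assume that $A=\R^d\times\{o\}$.

Let $K\subset\R^d$ be a closed ball and let $t\in K$. Put
\[
U=X-(K\times\{o\}),\qquad V=X-\{(t,o)\}.
\]
For $\lambda\ge1$ the maps $(v,y)\mapsto(t+\lambda(v-t),y)$ preserve $U$, $V$ and the strata. For large $\lambda$ they send any given compact subset of $V$ into $U$. By Lemma \ref{homotopy}, the complex $I^c_*(V)/I^c_*(U)$ is acyclic. Hence the map
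\[
I^c_{-*}(X)/I^c_{-*}(U)\to I^c_{-*}(X)/I^c_{-*}(V)=\cI^*_{(t,o)}
\]
is a quasi-isomorphism for every $t\in K$. The cohomology classes of the left hand side define sections of the cohomology sheaves of $\cI^*$ over $K\times\{o\}$. These sheaves are therefore constant on $K\times\{o\}$, and locally constant on $A$.
\end{proof}

\end{document}
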